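\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Suppression of the Kelvin-Helmholtz instability up to the speed of sound in two-component lattice Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the interface between two phase-separated Bose gases on a square lattice becomes unstable to shear. The analysis uses Gross-Pitaevskii-Bogoliubov theory, with no approximation to the interface profile or its modes. Discreteness is known from numerical work to stabilize slow flows. We prove that, in an explicit range of parameters, it stabilizes every subsonic flow: the interface is linearly stable if and only if the relative velocity does not exceed the sum of the two sound velocities. This gives the stability diagram in closed form as a function of both quasimomenta. Subsonic symmetric counterflow on a cylinder is also nonlinearly stable. In a deep lattice, the suppression is complete when $U_{12}/U-1$ exceeds $2\sqrt2\,(J/U\bar n)^{5/6}$, and this condition is asymptotically sharp. When it fails but the interface remains narrow, the critical Mach number approaches a universal function of one parameter, which we obtain in closed form.
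\end{abstract}
\maketitle

\section{Introduction}

When two fluids slide past each other, ripples on their common boundary can grow at the expense of the flow. This is the Kelvin-Helmholtz instability. Its superfluid version has been observed at the $AB$ boundary of $^3$He, where a magnetic field gradient holds the interface in place and sets a threshold velocity \cite{blaauwgeers,volovik}. For immiscible Bose-Einstein condensates it was studied by Takeuchi {\it et al.} \cite{takeuchi}. The crossover to a counter-superflow instability at wide interfaces and the subsequent pattern formation were treated in Refs.~\cite{suzuki,kokubo}. Related work deals with the vortex rows that form in a single sheared condensate \cite{giacomelli,caldara}.

An optical lattice can pin the interface without any external force. Lattice domain walls at rest were studied by Kevrekidis {\it et al.} \cite{kevrekidis}, and currents in homogeneous lattice mixtures in Refs.~\cite{ruostekoski,hui}. The closest work to ours is that of Lundh and Martikainen \cite{lm}, who considered shear along a lattice interface. They found numerically that slow flows are stable and that the two absolute velocities matter separately. They explained these effects with a heuristic constant-coefficient model, in which the pinning energy is a free parameter. To our knowledge, the threshold has not been derived from the lattice equations, and it has not been known how far pinning can raise it.

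In this paper we show that pinning can remove the subsonic instability altogether. The threshold is then exactly the sum of the two sound velocities. The same sum is known for two {\it overlapping} homogeneous superfluids, in the limit of vanishing mutual coupling \cite{castin,abad}. Here it holds for separated gases and at finite coupling.

In Sec.~\ref{sec:model}, we set up the equations and derive two sum rules for the interface. In Sec.~\ref{sec:kh}, we state the stability diagram and discuss its consequences, and Sec.~\ref{sec:proof} contains the proofs. In Sec.~\ref{sec:deep}, we treat the deep lattice, where the limit of complete suppression can be located. We conclude in Sec.~\ref{sec:concl}.

\section{Theory of a lattice interface}
\label{sec:model}

As in Ref.~\cite{lm}, the two species have the same tunneling $J$, in-species interaction $U$ and bulk density $\bar n$, and they repel each other with strength $U_{12}>U$. We measure energies in units of $U\bar n$ and densities in units of $\bar n$, and define
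\begin{equation}
t=\frac{J}{U\bar n},\qquad \delta=\frac{U_{12}}{U}-1,\qquad p=\frac{t}{\delta}.
\end{equation}
With $\tau$ the time and $j'=3-j$, the Gross-Pitaevskii equations on the sites $(x,z)\in\mathbb Z^2$ are
\begin{equation}
i\partial_\tau\Phi_j=-t\nabla^2\Phi_j+\left[|\Phi_j|^2+(1+\delta)|\Phi_{j'}|^2\right]\Phi_j .
\end{equation}
The Laplacian includes its diagonal term. We write $\partial f(z)=f(z+1)-f(z)$ and $\partial^2f(z)=f(z+1)+f(z-1)-2f(z)$.

A shear flow is a state $\Phi_j=\psi_j(z)e^{ik_jx-i\mu_j\tau}$ with $\mu_j=1+2t(1-\cos k_j)$. We take $|k_j|<\pi/2$ throughout, since beyond this value the bulk itself is unstable \cite{smerzi}. The profile does not depend on $k_j$, and satisfies
\begin{equation}
L_j\psi_j=0,\qquad L_j=-t\partial^2+\delta\psi_{j'}^2-D,\qquad D=1-\psi_1^2-\psi_2^2 .
\end{equation}

\subsection{Interface profile}

We consider an interface centered on a bond, $\psi_1(z)=\psi_2(1-z)$, which is the fundamental wall of Ref.~\cite{kevrekidis}. The half-line on which component $j$ is the majority is called side $j$. On either side we number the sites $z=1,2,\ldots$ away from the interface, and denote the majority and minority amplitudes by $A_z$ and $B_z$. Then
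\begin{equation}
t\partial^2A=(\delta B^2-D)A,\qquad t\partial^2B=(\delta A^2-D)B,\qquad A_0=B_1,\quad B_0=A_1 .
\label{AB}
\end{equation}
By an interface we mean any solution with $A\ge B>0$, $D\ge0$, and $(A_z,B_z)\to(1,0)$.

One exists for all $t,\delta>0$. To see this, minimize
\[
t(A_1-B_1)^2+\sum_{z\ge1}\left[t(\partial A)^2+t(\partial B)^2+\tfrac12D^2+\delta A^2B^2\right].
\]
This energy is not raised by taking absolute values, by sorting each pair $(A_z,B_z)$, or by projecting it onto the unit disc. Pointwise compactness and Fatou's lemma therefore give a minimizer with $A\ge B\ge0$ and $D\ge0$. It solves Eq.~(\ref{AB}), and finite energy gives the limit $(1,0)$. A nonnegative solution of $L_j\psi_j=0$ that vanishes on one site vanishes everywhere, so $B>0$.

\begin{lemma}\label{lem:profile}
For every interface, $A$ is nondecreasing, $B$ is nonincreasing, and
\begin{equation}
\sum_{z\ge1}A_zB_z\le p,\qquad \sum_{z\ge1}D_z\le t,\qquad B_1\ge\frac{tA_1}{\delta+2t}.
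\label{sumrules}
\end{equation}
\end{lemma}

\begin{proof}
Let $w_z=A_{z+1}B_z-A_zB_{z+1}$. Equation (\ref{AB}) gives $t(w_{z-1}-w_z)=\delta A_zB_z(A_z^2-B_z^2)$, and hence
\begin{equation}
tw_z=\delta\sum_{y>z}A_yB_y(A_y^2-B_y^2)>0,\qquad z\ge0 .
\label{wronski}
\end{equation}
By mirror symmetry, $r=\psi_2/\psi_1$ is then decreasing on the whole line, oriented so that $\psi_1\to1$ at $+\infty$.

If $\psi_1$ decreased anywhere, it would have a local maximum followed by a lower local minimum. The quantity $\psi_1^2[1+(1+\delta)r^2]=1+t\partial^2\psi_1/\psi_1$ would be at most one at the maximum and at least one at the minimum. This is impossible, since both $\psi_1$ and $r$ are smaller at the minimum. The monotonicity of $A$ and $B$ follows.

Now $A_y^2-B_y^2\ge A_1^2-B_1^2=w_0$, so Eq.~(\ref{wronski}) at $z=0$ gives the first sum rule. Summing the equation for $A$ gives
\[
A_1\sum D\le\sum AD=t(A_1-B_1)+\delta\sum AB^2\le t(A_1-B_1)+\delta pB_1=tA_1 .
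\]
Finally, the equation for $B$ at $z=1$ gives $t(A_1-2B_1)\le\delta B_1$.
\end{proof}

Suppose that $2p<1-t$, and let
\begin{equation}
\alpha=\tfrac12\left[1-t+\sqrt{(1-t)^2-4p^2}\right],\qquad V=\delta\alpha-t>0 .
\end{equation}
The number $\alpha$ is the larger root of $\alpha+p^2/\alpha=1-t$. Lemma \ref{lem:profile} gives $A_1^2+p^2/A_1^2\ge A_1^2+B_1^2\ge1-t$ and $A_1^2\ge(1-t)/2$, so that $A_1^2\ge\alpha$. Consequently,
\begin{equation}
A_z^2\ge\alpha,\qquad \sum B^2\le\frac{p^2}{\alpha},\qquad \sum(1-A^2)\le1-\alpha,\qquad \delta A_z^2-D_z\ge V .
\label{bounds}
\end{equation}

\subsection{Bogoliubov approach}

We replace $\psi_j$ by $\psi_j+\frac12(a_j+b_j)e^{i(qx-\omega\tau)}+\frac12(a_j-b_j)^*e^{-i(qx-\omega^*\tau)}$. By symmetry it suffices to take $0\le q\le\pi$. Define
\begin{equation}
s=1-\cos q,\qquad \varepsilon_j=2ts\cos k_j,\qquad d_j=2t\sin k_j\sin q,\qquad \Omega_j=\omega-d_j ,
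\end{equation}
and let $L$, $E$ and $\Omega$ be diagonal in the component index, with entries $L_j$, $\varepsilon_j$ and $\Omega_j$. The linearized equations are
\begin{equation}
(L_++E)a=\Omega b,\qquad (L+E)b=\Omega a ,
\label{bdg}
\end{equation}
where the symmetric operator $L_+$ is given by
\begin{equation}
\la a,L_+a\ra=\la a,La\ra+2\|\psi_1a_1+\psi_2a_2\|^2+4\delta\la\psi_1a_1,\psi_2a_2\ra .
\label{Lplus}
\end{equation}
Norms and scalar products are those of $\ell^2$. Summation by parts gives the standard identity
\begin{equation}
\la\psi_jf,L_j\psi_jf\ra=t\sum_z\psi_j(z)\psi_j(z+1)\,[\partial f(z)]^2 ,
\label{gsr}
\end{equation}
so $L\ge0$.

We call a flow {\it stable} if the spectrum of Eq.~(\ref{bdg}) is real for every $q$. We call it {\it unstable} if, for an interval of $q$, there is a square-summable mode with nonreal $\omega$. For real $\omega$, consider the quadratic form
\begin{equation}
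Q_\omega=\la a,(L_++E)a\ra+\la b,(L+E)b\ra-2\la a,\Omega b\ra .
\end{equation}
Its matrix is real, so it suffices to test it on real vectors.

If $Q_{\omega_0}\ge0$ for one real $\omega_0$, the spectrum at that $q$ is real. Indeed, let $\mathcal H$ be the matrix of $Q_{\omega_0}$ and let $\Sigma$ exchange $a$ and $b$. The values of $\omega-\omega_0$ form the spectrum of $\Sigma\mathcal H$. Apart from zero, this coincides with the spectrum of the self-adjoint operator $\mathcal H^{1/2}\Sigma\mathcal H^{1/2}$.

\section{Kelvin-Helmholtz instability of a pinned interface}
\label{sec:kh}

Far from the interface, Eq.~(\ref{bdg}) gives $\Omega_j^2=\varepsilon_j(\varepsilon_j+2)$ for phonons running along $x$. The flow velocities, sound velocities and relative Mach number are therefore
\begin{equation}
v_j=2t\sin k_j,\qquad c_j=\sqrt{2t\cos k_j},\qquad M=\frac{|v_1-v_2|}{c_1+c_2}.
\end{equation}
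The thresholds will be expressed through the function
\begin{equation}
M_*(\Lambda)^{-2}=\max_{0\le s\le2}\left[1-\frac s2+\frac\Lambda8\,s(2-s)^2\right].
\label{Mdef}
\end{equation}
For $\Lambda\le1$ the maximum is at $s=0$. For $\Lambda>1$ it is at $s_*=\frac23(2-S)$, where $S=\sqrt{1+3/\Lambda}$. Thus
\begin{equation}
M_*=1\quad(\Lambda\le1),\qquad M_*^2=\frac{9(S-1)}{(S+1)(2S-1)}\quad(\Lambda>1).
\label{Mstar}
\end{equation}

\subsection{Narrow interface: The stability diagram}

Define the following elementary functions of $t$ and $\delta$:
\begin{align}
\nu&=\sqrt\alpha+2\alpha-2,&
\Delta&=V-\frac{4tp}{\alpha}-\frac{9t^2}{2\alpha}-\frac{16t^2}{V},\nonumber\\
\chi_+&=\frac{2\left[(p+t)^2+(p+t/2)^2\right]}{\alpha\Delta},&
\Lambda_+&=\frac{32\,t\chi_+^2}{\nu^2}.
\label{constants}
\end{align}
We call $(t,\delta)$ {\it admissible} if $2p<1-t$, $\nu>0$ and $\Delta>0$. The last condition implies $\delta>4t$ and $B_1/A_1\le p/\alpha<1/2$.

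\begin{theorem}\label{th:main}
Let $(t,\delta)$ be admissible. Every flow with $M\le M_*(\Lambda_+)$ is stable, and every flow with $M>1$ is unstable. In particular, if $\Lambda_+\le1$, the flow $(k_1,k_2)$ is stable if and only if
\begin{equation}
|\sin k_1-\sin k_2|\le\sqrt{\frac{U\bar n}{2J}}\left(\sqrt{\cos k_1}+\sqrt{\cos k_2}\right).
\label{diagram}
\end{equation}
\end{theorem}

At fixed $t$, raising $\delta$ preserves admissibility and lowers $\Lambda_+$, which tends to zero. Complete suppression therefore occurs at sufficiently large, finite $U_{12}$ for every $t<(\sqrt{17}-1)/8\approx0.39$. The repulsion need not be strong. Substitution in Eq.~(\ref{constants}) gives
\begin{center}
\begin{tabular}{ccc}
\hline
$\quad J/U\bar n\quad$ & $\quad U_{12}/U\quad$ & $\quad\Lambda_+\quad$\\
\hline
$1/4$ & $6$ & $0.86$\\
$1/10$ & $2$ & $0.51$\\
$1/100$ & $1.1$ & $0.19$\\
\hline
\end{tabular}
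\end{center}
In each row, Eq.~(\ref{diagram}) is the exact stability diagram for the listed $U_{12}$ and all larger values. Throughout this region the threshold is independent of $U_{12}$.

\subsection{Dependence on the absolute velocities}

Let $\Lambda_+\le1$. If one gas is at rest, then $M\le\sqrt{2t}<1$. There is then no Kelvin-Helmholtz instability at any velocity below the bulk instability at $|k|=\pi/2$.

For symmetric counterflow, $k_1=-k_2=k/2$, the instability sets in at the value $k_s$ given by
\begin{equation}
2t\sin^2(k_s/2)=\cos(k_s/2).
\end{equation}
An equivalent equation appears in the heuristic model of Ref.~\cite{lm}. There it marks the velocity above which long waves become stable again. Here no unstable flow lies below it.

Symmetric counterflow was found to be the most unstable of the cases compared in Ref.~\cite{lm}. This does not extend to general flows. Put $k_{1,2}=K\pm k/2$, $T=\tan(k/2)$ and $y=\sqrt{1-T^2\tan^2K}$. At fixed $k$,
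\begin{equation}
\left[\frac{M(K)}{M(0)}\right]^4=\frac{4\cos^2K}{(1+y)^2}=\frac{4T^2}{(T^2+1-y^2)(1+y)^2}.
\end{equation}
For $K\ne0$ this exceeds one exactly when $T^2(3+y)>(1+y)^3$, which holds if $T^2\ge2$. At $k=k_s$ we have $T^2=1/[2t\cos(k_s/2)]$, which exceeds $2$ for $t\le1/4$.

Thus, for $t\le1/4$ and $\Lambda_+\le1$, symmetric counterflow is the {\it last} flow to become unstable as $k$ increases. For example, take $t=1/4$ and $U_{12}\ge6U$. The flow $(1.1,-1.1)$ has $M\approx0.94$ and is stable. The flow $(1.55,-0.65)$ has the same $k$, but has $M\approx1.09$ and is unstable.

\subsection{Finite perturbations}

For symmetric counterflow, the stability survives the nonlinear terms.

\begin{theorem}\label{th:nonlin}
Let $(t,\delta)$ be admissible, $k_1=-k_2$, and $M\le M_*(\Lambda_+)$. Let the lattice be periodic along $x$, with a period $N$ commensurate with $k_1$. If the initial perturbation has a sufficiently small $\ell^2$ norm $\zeta$, then at all times
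\[
\sum_{j,x,z}\left(|\Phi_j|-\psi_j\right)^2\le C\zeta^2 .
\]
The same bound holds for the sum of the squared changes in the phase differences of $\Phi_j$ across the bonds of side $j$. The constants may depend on $N$ and on the parameters.
\end{theorem}

\section{Analytical description}
\label{sec:proof}

\subsection{Subsonic flow}

We prove the first part of Theorem \ref{th:main}. Choose $\omega_0=(c_2d_1+c_1d_2)/(c_1+c_2)$. This is the frequency at which both gases have the same Mach number:
\begin{equation}
|\Omega_j|=Mc_j\sin q,\qquad \varepsilon_j=c_j^2s,\qquad |\Omega_j|\le M(c_1+c_2)\le4t .
\label{frame}
\end{equation}
We will show that
\begin{equation}
Q_{\omega_0}\ge\la a,Ea\ra .
\label{goal}
\end{equation}
The idea is to eliminate the density fluctuations. What remains is an attraction for the phase near the interface, which the bulk phase stiffness can overcome.

On side $j$ we use the variables
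\[
\xi_j=a_{j'},\qquad \rho_j=Aa_j+B\xi_j,\qquad \varphi_j=b_j/A,\qquad \beta_j=b_{j'}-B\varphi_{j'}(1),\qquad h_j=\Omega_j\varphi_j .
\]
Here $\varphi_{j'}(1)$ refers to the first site on the opposite side. We let $e$ denote the unit vector on site $z=1$.

{\it Amplitudes.} Split $a_{j'}$ into its parts on the two sides. The majority part contributes a nonnegative amount to $\la a_{j'},L_{j'}a_{j'}\ra$, since $L\ge0$. On the minority side the potential is at least $V$, by Eq.~(\ref{bounds}). Hence
\[
\la a_{j'},L_{j'}a_{j'}\ra\ge V\|\xi_j\|^2+t\xi_j(1)^2-\frac{2t}{A_1}\,\xi_j(1)\left[\rho_{j'}(1)-B_1\xi_{j'}(1)\right].
\]
On summing over $j$, the terms $t\xi_j(1)^2$ dominate the product $4t(B_1/A_1)\xi_1(1)\xi_2(1)$, because $B_1/A_1<1/2$. The last two terms of Eq.~(\ref{Lplus}) equal $\sum_j[2\|\rho_j\|^2+4\delta\la\rho_j-B\xi_j,B\xi_j\ra]$. Using $\delta B_1^2\le tp/\alpha$, we obtain
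\begin{equation}
\la a,L_+a\ra\ge\sum_j\left[2\|\rho_j\|^2+2\la\rho_j,\sigma_j\ra+\left(V-\frac{4tp}{\alpha}\right)\|\xi_j\|^2\right],
\label{amp}
\end{equation}
where $\sigma_j=2\delta B\xi_j-(t/A_1)\xi_{j'}(1)e$. Since $\delta B_1\le t/A_1$,
\begin{equation}
\sum_j\|\sigma_j\|^2\le\frac{9t^2}{\alpha}\sum_j\|\xi_j\|^2 .
\label{sigma}
\end{equation}
In particular, the right side of Eq.~(\ref{amp}) is at least $\sum_j[2\|\rho_j+\sigma_j/2\|^2+\Delta\|\xi_j\|^2]$. Thus $L_+$ is bounded below by a positive constant, which expresses the pinning. This also proves Eq.~(\ref{goal}) when $q=0$ or $M=0$, so we now take both to be positive.

{\it Phases.} Apply Eq.~(\ref{gsr}) to $b_{j'}$. The bonds on side $j$, together with the central bond, are unaffected when a constant is subtracted from $b_{j'}/\psi_{j'}$. They therefore contribute $\la\beta_j,L_{j'}\beta_j\ra\ge V\|\beta_j\|^2$, with $\beta_j$ extended by zero. It follows that
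\begin{equation}
\la b,(L+E)b\ra\ge\sum_j\left[P_j+V\|\beta_j\|^2\right],\qquad P_j=\alpha t\|\partial\varphi_j\|^2+\varepsilon_j\|A\varphi_j\|^2 .
\label{phase}
\end{equation}

{\it Coupling.} In the new variables,
\[
\la a,\Omega b\ra=\sum_j\left[\la\rho_j,h_j\ra-\la\xi_j,B[h_j-h_{j'}(1)]\ra+\Omega_{j'}\la\xi_j,\beta_j\ra\right].
\]
Minimizing over $\rho_j$ gives $-\frac12\|h_j-\sigma_j\|^2$. Minimizing over $\beta_j$ gives at least $-16t^2\|\xi_j\|^2/V$. With Eq.~(\ref{sigma}), these steps yield
\[
Q_{\omega_0}-\la a,Ea\ra\ge\sum_j\left[P_j-\tfrac12\|h_j\|^2+\Delta\|\xi_j\|^2+2\la\xi_j,F_j\ra\right],
\]
where
\[
F_j=(1+\delta)Bh_j-\left[B+\frac{t}{2A_1}e\right]h_{j'}(1).
\]
Let $f_j=\max_z|\varphi_j|$. By Eq.~(\ref{bounds}),
\[
\sqrt\alpha\,\|F_j\|\le(p+t)|\Omega_j|f_j+(p+t/2)|\Omega_{j'}|f_{j'} .
\]
Hence $\sum_j\|F_j\|^2\le\frac12\Delta\chi_+(|\Omega_1|f_1+|\Omega_2|f_2)^2$. Minimizing over $\xi_j$ leaves
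\begin{equation}
Q_{\omega_0}-\la a,Ea\ra\ge\sum_j\left[P_j-\tfrac12\|h_j\|^2\right]-\frac{\chi_+}{2}\left(|\Omega_1|f_1+|\Omega_2|f_2\right)^2 .
\label{reduced}
\end{equation}
The constant $\chi_+$ thus plays the role of a compliance of the interface.

{\it Bulk stiffness.} Let
\[
\gamma_j=\varepsilon_j-\tfrac12\Omega_j^2=c_j^2s\left[1-M^2(1-s/2)\right].
\]
Since $M\le1$, we have $\gamma_j\ge\varepsilon_js/2$. Together with $\varepsilon_j\le2ts$, this gives $\varepsilon_j\le2\sqrt{t\gamma_j}$. Telescoping $\varphi_j^2$ from infinity gives $f_j^2\le2\|\varphi_j\|\,\|\partial\varphi_j\|$. Therefore
\begin{align*}
P_j-\tfrac12\|h_j\|^2&\ge\alpha t\|\partial\varphi_j\|^2+\gamma_j\|\varphi_j\|^2-(1-\alpha)\varepsilon_jf_j^2\\
&\ge\left[\sqrt\alpha-2(1-\alpha)\right]\sqrt{t\gamma_j}\,f_j^2=\nu\sqrt{t\gamma_j}\,f_j^2 .
\end{align*}
By the Cauchy-Schwarz inequality, the right side of Eq.~(\ref{reduced}) is nonnegative if
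\[
\frac{\chi_+}{2}\sum_j\frac{\Omega_j^2}{\sqrt{t\gamma_j}}\le\nu .
\]
Equation (\ref{frame}) gives
\[
\sum_j\frac{\Omega_j^2}{\sqrt{t\gamma_j}}=\frac{M(c_1+c_2)(2-s)\sqrt s}{\sqrt t\,\sqrt{M^{-2}-1+s/2}}\le\frac{4\sqrt t\,(2-s)\sqrt s}{\sqrt{M^{-2}-1+s/2}} .
\]
It is therefore sufficient that $M^{-2}\ge1-s/2+\Lambda_+s(2-s)^2/8$. By Eq.~(\ref{Mdef}), this holds for all $q$ when $M\le M_*(\Lambda_+)$. Equation (\ref{goal}) follows, and the flow is stable.

\subsection{Supersonic flow}

We first note that
\begin{equation}
\Omega_j^2\ge\varepsilon_j(\varepsilon_j+2)\ \text{ for some }j\quad\Longrightarrow\quad Q_\omega\text{ takes negative values}\qquad(q>0).
\label{bind}
\end{equation}
To see this, let $\phi=e^{-\kappa(z-1)}$ on side $j$ and $\phi=1$ on the other side. Take $a_j=\psi_j\phi$ and $b_j=(\Omega_j/\varepsilon_j)a_j$, and set the other component to zero. By Eq.~(\ref{gsr}),
\[
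Q_\omega\le O(\kappa)-2\sum\psi_j^2(1-\psi_j^2)\phi^2 ,
\]
which is negative for small $\kappa>0$.

Negative values of $Q_\omega$ do not in general imply growing modes. The next lemma provides the link. It adapts the continuation in the transverse wavenumber used by Rousset and Tzvetkov \cite{rousset}. We also use Weyl's theorem on the essential spectrum, analytic perturbation theory, and the Perron-Frobenius theorem \cite{reed}.

\begin{lemma}\label{lem:inst}
Let $(t,\delta)$ be admissible. Suppose that, for some $q>0$, there is no real $\omega$ with $Q_\omega\ge0$. Then the flow is unstable.
\end{lemma}

\begin{proof}
Eliminating $b$, we see that $Q_\omega\ge0$ is equivalent to $\mathcal T\ge0$, where
\[
\mathcal T(\omega,q)=L_++E-\Omega^2(L+E)^{-1}.
\]
Let $\lambda(\omega,q)$ be the bottom of the spectrum of $\mathcal T$. Since $\mathcal T$ decreases with each $|\Omega_j|$, the maximum of $\lambda$ over real $\omega$ is attained between $d_1$ and $d_2$. This maximum is continuous in $q$. It is negative for some $q$ by assumption, and it is positive at $q=\pi$, where $d_j=0$.

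Let $q_+<\pi$ be the supremum of the $q$ at which the maximum is negative. At $q_+$ there is a maximizer $\omega_+$ with $\lambda(\omega_+,q_+)=0$.

The lower edges of the essential spectrum of $\mathcal T$ follow from the limits far from the interface. For the majority and minority channels they are, respectively,
\[
2+\varepsilon_j-\frac{\Omega_j^2}{\varepsilon_j},\qquad \delta+\varepsilon_j-\frac{\Omega_j^2}{\delta+\varepsilon_j}.
\]
At $(\omega_+,q_+)$ the first is positive by Eq.~(\ref{bind}). The second is positive because $|\Omega_j|\le|d_1-d_2|\le4t<\delta$. Hence zero is an isolated eigenvalue.

The resolvent $(L+E)^{-1}$ has nonnegative matrix elements. After the change $a_2\to-a_2$, the matrix $\mathcal T$ is therefore irreducible with nonpositive off-diagonal elements. Its lowest eigenvalue is then simple, and $\lambda$ continues analytically to complex $\omega$ near $(\omega_+,q_+)$.

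At this point $\lambda=\partial_\omega\lambda=0$. With $a$ the normalized eigenvector, second-order perturbation theory gives
\[
\partial_\omega^2\lambda\le-2\la a,(L+E)^{-1}a\ra<0 .
\]
By Rouch\'e's theorem, $\lambda(\cdot,q)$ has two zeros near $\omega_+$ for all $q$ near $q_+$. Arbitrarily close to $q_+$ there are intervals of $q$ in which $\lambda<0$ for all real $\omega$, so there the zeros are nonreal. The corresponding null vector $a$, together with $b=\Omega(L+E)^{-1}a$, solves Eq.~(\ref{bdg}).
\end{proof}

Now let $M>1$. As $q\to0$,
\[
|d_1-d_2|\sim|v_1-v_2|\,q,\qquad \sum_j\sqrt{\varepsilon_j(\varepsilon_j+2)}\sim(c_1+c_2)\,q .
\]
Since $|\Omega_1|+|\Omega_2|\ge|d_1-d_2|$, for small $q$ the premise of Eq.~(\ref{bind}) holds at every real $\omega$. Lemma \ref{lem:inst} completes the proof of Theorem \ref{th:main}.

\subsection{Nonlinear stability}

To prove Theorem \ref{th:nonlin}, we use the energy method, allowing the overall phases to drift. A similar strategy was used for continuum walls at rest in Ref.~\cite{contreras}.

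Let $\mathcal F$ be the grand-canonical energy measured from that of the stationary flow. It is finite and conserved for $\ell^2$ perturbations. Remove the factors $e^{ik_jx-i\mu_j\tau}$, and write
\[
\Phi_j=(A+a_j)e^{i\vartheta_j}\ \text{ on side }j,\qquad \Phi_j=(B+a_j+ib_j)e^{i\bar\vartheta_j}\ \text{ on side }j' .
\]
Here $a_j$, $b_j$ and $\vartheta_j$ are real, and $\bar\vartheta_j$ is the average of $\vartheta_j$ over the first row. Put $\mathcal N^2=\|a\|^2+\|b\|^2+\|\nabla\vartheta\|^2$.

The energy is a sum of smooth local functions of $a$, $b$, $\nabla\vartheta$, and the first-row values of $\vartheta_j-\bar\vartheta_j$. These variables have $\ell^2$ norms bounded by $C\mathcal N$. The linear part of $\mathcal F$ vanishes, and the remainder after the quadratic part is $O(\mathcal N^3)$.

The quadratic part is the sum of $Q_0$ over the $N$ allowed values of $q$. For symmetric counterflow $\omega_0=0$, so Eq.~(\ref{goal}) applies. For $q\ne0$ it controls $\|a\|$, and
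\[
Q_0\ge\sum_j\left(\varepsilon_j\|b_j\|^2-2|\Omega_j|\,\|a_j\|\,\|b_j\|\right)
\]
then controls the phase variables. For $q=0$, the lower bound on $L_+$ and Eq.~(\ref{phase}) control all the terms in $\mathcal N^2$.

Hence $C^{-1}\mathcal N^2\le\mathcal F\le C\mathcal N^2$ for small $\mathcal N$. By conservation of $\mathcal F$ and continuity in time, $\mathcal N$ remains $O(\zeta)$. The fields stay bounded, so the solution exists for all times. This proves Theorem \ref{th:nonlin}.

\section{Deep-lattice regime}
\label{sec:deep}

When $t$ and $p$ are both small, the stability bound of Theorem \ref{th:main} is asymptotically exact. The compliance is then dominated by the minority atoms on the two central sites. The relevant parameter is
\begin{equation}
\Lambda=32t\left(\frac{4p^2}{\delta}\right)^2=\frac{512\,t^5}{\delta^6}.
\end{equation}

\begin{theorem}\label{th:deep}
For every $\eta\in(0,1)$ there is a $p_0>0$ such that the following holds for $t,p\le p_0$. Every flow with $M\le(1-\eta)M_*(\Lambda)$ is stable, and every flow with $M\ge(1+\eta)M_*(\Lambda)$ is unstable. Moreover, Eq.~(\ref{diagram}) is the exact stability diagram if $\Lambda\le1-\eta$, whereas some subsonic flows are unstable if $\Lambda\ge1+\eta$.
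\end{theorem}

The boundary of complete suppression is thus
\begin{equation}
\frac{U_{12}}{U}-1=2\sqrt2\left(\frac{J}{U\bar n}\right)^{5/6}[1+o(1)] .
\label{boundary}
\end{equation}
At weaker repulsion, the whole $(k_1,k_2)$ diagram collapses onto the single number $M_*(\Lambda)$ of Eq.~(\ref{Mstar}). For large $\Lambda$ this number behaves as $\sqrt{27/(4\Lambda)}$.

\begin{proof}
Throughout, $o(1)$ refers to $t,p\to0$, uniformly in the other parameters.

{\it Stability.} We have $\alpha\to1$, $\nu\to1$ and $\Delta/\delta\to1$, so the parameters are admissible and $\chi_+\le[1+o(1)]\,4(p+t)^2/\delta$. If $\delta\le\sqrt t$, then $p+t=p[1+o(1)]$. If $\delta>\sqrt t$, then $\chi_+=o(1)$. In both cases
\[
\Lambda_+\le[1+o(1)]\Lambda+o(1).
\]
Equation (\ref{Mdef}) then gives $M_*(\Lambda_+)\ge[1-o(1)]M_*(\Lambda)$. If $\Lambda\le1-\eta$, we get $\Lambda_+\le1$. Theorem \ref{th:main} yields the statements about stability.

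{\it Instability.} By Theorem \ref{th:main}, we may assume $(1+\eta)M_*\le M\le1$. Then $\Lambda>1$, and $s_*$ is bounded below by a positive number depending only on $\eta$. Choose $q$ so that $s=s_*$.

Since $M^{-2}\le1+\Lambda$, we have $t/M^2\le t+512p^6$. Therefore
\[
\frac{\sqrt{\cos k_1}+\sqrt{\cos k_2}}{|\sin k_1-\sin k_2|}=\frac{\sqrt{2t}}{M}=o(1).
\]
This forces $\cos k_j\to0$. It also forces $k_1$ and $k_2$ to have opposite signs, since otherwise $|\sin k_1-\sin k_2|\le\max_j\cos^2k_j$. With $c=c_1+c_2$, it follows that $Mc=4t[1+o(1)]$.

For any trial vectors, let
\[
\mathcal A=\la a,(L_++E)a\ra,\qquad \Pi_j=\la b_j,(L_j+\varepsilon_j)b_j\ra,\qquad I_j=\la a_j,b_j\ra .
\]
Rescaling each $b_j$ optimally turns $Q_\omega$ into $\mathcal A-\sum_j\Omega_j^2I_j^2/\Pi_j$. Because $\Omega_2-\Omega_1=d_1-d_2$, the Cauchy-Schwarz inequality shows that this is negative for every real $\omega$ if
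\begin{equation}
\mathcal R=\frac{(d_1-d_2)^2}{\mathcal A\sum_j\Pi_j/I_j^2}>1 .
\label{ratio}
\end{equation}

We now construct the trial vectors. Put
\[
y^2=1-M^2(1-s/2),\qquad \kappa_j=c_jy\sqrt{s/t},\qquad \kappa=\kappa_1+\kappa_2 .
\]
Note that $\kappa_j\le2\sqrt{\cos k_j}=o(1)$. Let $b_j=\psi_je^{-\kappa_j(z-1)}$ on side $j$, and $b_j=\psi_j$ on the other side. Let $g_j=\psi_{j'}$ on the two central sites, and $g_j=0$ elsewhere. Take
\[
a_j=(-1)^{j-1}\left[\frac p\delta\,g_j+\frac{\kappa_j}{2\kappa}\,b_j\right],\qquad G=\frac{2p^2}{\delta}+\frac1{4\kappa}.
\]
Equations (\ref{sumrules}) and (\ref{bounds}) give $A_1B_1=p[1+o(1)]$ and $\|b_j\|^2=[1+o(1)]/(2\kappa_j)$. Using also Eq.~(\ref{gsr}), we find
\[
|I_j|=G[1+o(1)],\qquad \Pi_j\le\frac{1+o(1)}2\left(t\kappa_j+\frac{\varepsilon_j}{\kappa_j}\right).
\]

Next we bound $\mathcal A$, using Eq.~(\ref{Lplus}). The last term there is negative. The $g_j$ cancel in $\psi_1a_1+\psi_2a_2$, so the middle term is at most $[1+o(1)]/(4\kappa)$.

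In $\la a,(L+E)a\ra$, the $g_j$ contribute at most $2(p/\delta)^2(\delta+8t)$, because $L_j+\varepsilon_j\le\delta+8t$ and $\|g_j\|\le1$. The $b_j$ contribute $\sum_j\kappa_j^2\Pi_j/(4\kappa^2)=o(1)/\kappa$. The cross term is $o(1)G$ by the Cauchy-Schwarz inequality. Hence $\mathcal A\le G[1+o(1)]$.

Insert these estimates in Eq.~(\ref{ratio}), together with $(d_1-d_2)^2=M^2c^2s(2-s)$ and $Mc=4t[1+o(1)]$. The result is
\[
\mathcal R\ge[1-o(1)]\,\frac{2yM(2-s)\sqrt{\Lambda s/8}+1-y^2}{1+y^2}.
\]
At $s=s_*$, Eq.~(\ref{Mdef}) gives
\[
M_*(2-s)\sqrt{\Lambda s/8}=\sqrt{1-M_*^2(1-s/2)}\ge y .
\]
Since $M\ge(1+\eta)M_*$ and $s_*/2\le y^2\le1$, we conclude that
\[
\mathcal R\ge[1-o(1)]\left(1+\tfrac12\eta s_*\right)>1 .
\]
Lemma \ref{lem:inst} shows that the flow is unstable.

Finally, if $\Lambda\ge1+\eta$, then $M_*(\Lambda)\le M_*(1+\eta)<1$. Applying the result just proved with a smaller $\eta$ gives unstable flows with $M<1$.
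\end{proof}

\section{Conclusions}
\label{sec:concl}

In summary, a lattice can postpone the Kelvin-Helmholtz instability of a two-component Bose gas until the relative velocity reaches the sum of the sound velocities. Under the explicit condition $\Lambda_+\le1$, Eq.~(\ref{diagram}) is the exact stability diagram for all pairs of flows with $|k_j|<\pi/2$, and subsonic symmetric counterflow on a cylinder is nonlinearly stable. In a deep lattice, this regime ends at the boundary (\ref{boundary}). Beyond it, and as long as $t/\delta$ is small, the critical Mach number is given asymptotically by Eq.~(\ref{Mstar}).

These results are statements about the Gross-Pitaevskii model with a narrow interface. They do not address the neighborhood of the Mott transition. Nor do they cover more weakly pinned interfaces, such as those with $(t,\delta)=(1,0.1)$ and $(1/4,0.5)$ simulated in Ref.~\cite{lm}. Whether complete suppression is possible for $t>0.39$ remains open.

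\end{document}
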